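\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\rk}{rk}
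\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RE}{Re}

\title[Cohomologies of quotients of semisimple groups]{The cohomologies of compact quotients of semisimple Lie groups and the spectrum of hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bott-Chern cohomology; Dolbeault cohomology; semisimple Lie group; deformations; Laplace spectrum}
\subjclass[2020]{32Q99; 32G05; 22E40; 58J53}

\begin{document}

\begin{abstract}
Let $\Gamma\backslash G$ be a compact quotient of a real semisimple Lie group. We prove that a single finite sum of irreducible representations computes the Dolbeault and Bott-Chern cohomologies of all its regular invariant complex structures if and only if $G$ has a compact Cartan subgroup. For $G=\SL(2,\C)$ we compute the Hodge, Bott-Chern and Aeppli numbers along the punctured disc of regular structures. They jump exactly at points prescribed by the spectrum of the hyperbolic manifold $\Gamma\backslash\mathbb{H}^3$, and one Bott-Chern number determines the whole representation $L^2(\Gamma\backslash G)$.
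\end{abstract}

\maketitle

\section*{Introduction}

Let $X=\Gamma\backslash G$ be a compact quotient of a Lie group, endowed with a left-invariant complex structure. A basic problem is to reduce the computation of its cohomologies to algebra. When $G$ is nilpotent, K. Nomizu showed that invariant forms compute the de Rham cohomology \cite{nomizu}. D. Angella proved that they compute the Bott-Chern cohomology as soon as they compute the Dolbeault cohomology, applied this to the deformations of the Iwasawa manifold, and conjectured that they always do \cite{angella}. The conjecture has recently been proved by K. Hasegawa, L. Sillari and A. Tomassini \cite{hst}. So the Hodge and Bott-Chern numbers of a nilmanifold are semi-algebraic functions of the complex structure and do not depend on the lattice.

For several classes of solvmanifolds one still has finite-dimensional models, after adding finitely many characters to the constant functions \cite{kasuya, angella-kasuya}. For bi-invariant structures on complex semisimple groups, the Dolbeault cohomology is expressed through the cohomology of $\Gamma$, see \cite{akhiezer, kasuya-stelzig}; for compact groups see \cite{pittie}.

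In this paper we consider real semisimple groups. Every such group of even dimension carries families of invariant complex structures, called \emph{regular} \cite{snow, kwong}. The constants form the trivial subrepresentation of $L^2(\Gamma\backslash G)$, so the natural substitute for invariant forms is the space of forms with coefficients in a fixed subrepresentation of finite length. We determine exactly when such a substitute exists.

\begin{thmA}[see Theorem \ref{thm:dichotomy}]
Let $G$ be a connected linear real semisimple Lie group of even dimension and let $\Gamma$ be a torsion-free cocompact lattice. The following are equivalent:
\begin{itemize}
\item some subrepresentation of $L^2(\Gamma\backslash G)$ of finite length computes the Dolbeault cohomology of all the regular complex structures on $\Gamma\backslash G$;
\item the same holds for the Bott-Chern cohomology;
\item $G$ has a compact Cartan subgroup.
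\end{itemize}
\end{thmA}

We then describe what happens in the first case without a compact Cartan subgroup, namely $G=\SL(2,\C)$. The manifold $\Gamma\backslash G$ underlies the non-solvable companion of the Iwasawa manifold among holomorphically parallelizable threefolds. J. Kwong and A. Mainenti showed that, up to automorphisms, the invariant complex structures on $G$ are the bi-invariant one, one non-regular structure, and a disc of regular structures \cite{kwong-mainenti}. Let $X_\tau$, for $|\tau|<1$, be the threefolds in the latter family (see \S\ref{subsec:family}), and let $Y=\Gamma\backslash\mathbb{H}^3$.

\begin{thmB}[see Theorems \ref{thm:dolbeault}, \ref{thm:bc} and \ref{thm:torelli}]
For $0<|\tau|<1$, all the Hodge, Bott-Chern and Aeppli numbers of $X_\tau$ are given by the tables in Appendix \ref{app}. In particular,
\begin{align*}
h^{0,1}_{\delbar}(X_\tau)&\;=\;1+b_1(Y)+\dim\ker\left(\Delta_Y-\frac{4\tau}{(1+\tau)^2}\right),\\
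h^{2,2}_{BC}(X_\tau)&\;=\;3\,b_1(Y)+4\,m(\tau),
\end{align*}
where $\Delta_Y$ is the Laplacian on functions and $m(\tau)$ is the multiplicity in $L^2(\Gamma\backslash G)$ of the principal series representation with parameter
$$\ell+ir\;=\;\frac{1+2\tau+|\tau|^2}{1-|\tau|^2}\;.$$
Two torsion-free cocompact lattices give the same function $\tau\mapsto h^{2,2}_{BC}(X_\tau)$ if and only if they give equivalent representations $L^2(\Gamma\backslash G)$.
\end{thmB}

Thus, along one algebraic family of invariant complex structures on a fixed six-manifold, the Bott-Chern numbers jump on an infinite discrete set, and the jumps determine the Laplace spectrum of $Y$. Moreover, the Selberg-type inequality $\lambda_1(Y)\geq1$ holds if and only if $h^{0,1}_{\delbar}$ is constant on the punctured disc. The tables do not cover the centre $\tau=0$ or the non-regular structure.

The reduction of the Dolbeault cohomology of a locally homogeneous manifold to the $\n$-cohomology of unitary representations is classical for flag domains, see \cite{griffiths-schmid, casselman-osborne}; see also \cite{zigzag} for a recent use for $\SL_n(\R)$. The passage from $\n$ to $\n\cap\fk$ in Lemma \ref{lem:comparison} follows D. Vogan \cite{vogan}. Lemma \ref{lem:heat} combines Hirzebruch's proportionality principle with heat traces of virtual bundles, as used in \cite{moscovici-stanton}. What is new here is the dependence on the complex structure. Each representation singles out finitely many weights on a Cartan subalgebra, and it contributes precisely when one of them is of type $(1,0)$.

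\section{The Bott-Chern and Aeppli cohomologies of a double complex}

For a double complex $(A,\del,\delbar)$ one sets
$$H_{BC}(A):=\frac{\ker\del\cap\ker\delbar}{\imm\del\delbar}\;,\qquad H_A(A):=\frac{\ker\del\delbar}{\imm\del+\imm\delbar}\;.$$
For the complex of forms on a compact complex manifold of dimension $n$, both spaces are kernels of elliptic operators, and
$$h^{p,q}_{BC}=h^{q,p}_{BC}=h_A^{n-p,n-q}\;,$$
see \cite[\S2]{schweitzer}. Let $F$ and $\bar F$ be the two Hodge filtrations on the de Rham cohomology. We use the following structure theorem.

\begin{thm}[\cite{stelzig, khovanov-qi}]\label{thm:zigzag}
A bounded double complex of vector spaces is a direct sum of squares and zigzags. It is a sum of squares if and only if $H_{\del}=H_{\delbar}=0$. The sinks of the zigzags, that is, the vertices with no outgoing arrow, give a basis of $H_{BC}$; each zigzag has at least one. Moreover:
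\begin{enumerate}
\item the zigzags of length $2r$ are counted by the ranks of the differentials $\de_r$ of the two Fr\"olicher spectral sequences; for $r=1$, the only sink lies in the bidegree of the target of $\de_1$;
\item the zigzags of odd length are counted by the dimensions of $\mathrm{gr}^p_F\,\mathrm{gr}^q_{\bar F}H^k_{dR}$; their sinks lie in the bidegrees $(i,k+1-i)$, $p<i\leq k-q$, if $p+q<k$, and in the bidegrees $(i,k-i)$, $k-q\leq i\leq p$, if $p+q\geq k$.
\end{enumerate}
\end{thm}

We also recall that Serre duality $\dim E_r^{p,q}=\dim E_r^{n-p,n-q}$ holds on every page of the Fr\"olicher spectral sequence of a compact complex manifold \cite{stelzig}.

\section{Cohomology computation for semisimple groups}

In this section, $G$ is a connected linear real semisimple Lie group of even dimension, $\Gamma$ is a torsion-free cocompact lattice, and $X=\Gamma\backslash G$. Real Lie algebras carry the subscript $0$, which is dropped for their complexifications.

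Let $\theta$ be a Cartan involution, with $\g_0=\fk_0\oplus\fp_0$. Let $K$ be the corresponding maximal compact subgroup and $T$ a maximal torus of $K$. The centralizer $\h_0=\ft_0\oplus\fa_0$ of $\ft_0$, where $\fa_0\subseteq\fp_0$, is a Cartan subalgebra, and no root vanishes on $\ft$. The group $G$ has a compact Cartan subgroup if and only if $\fa=0$.

Choose $t_1\in i\ft_0$ on which no root vanishes, and call a root $\alpha$ positive if $\alpha(t_1)>0$. Let $\n$ be the sum of the positive root spaces, $\rho$ half the sum of the positive roots, and $W$ the Weyl group. Then $\theta\n=\n$, the algebra $\bar\n$ is opposite to $\n$, and $\rho|_{\fa}=0$. For each complex subspace $\fl\subset\h$ with $\h=\fl\oplus\bar\fl$, the subalgebra
$$\q\;:=\;\fl\oplus\n$$
is the space of $(0,1)$-vectors of a left-invariant complex structure. These are the \emph{regular} complex structures. Since $\h$ normalizes $\q$ and $\bar\q$, it acts on the double complex of $X$ by Lie derivatives.

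Set $V^p:=\wedge^p(\g/\q)^*$. This is a module over $\h\oplus\n$. The weights of $V^1$ are the positive roots, each once, and $0$ with multiplicity $\dim\fl$. The Dolbeault complex $\wedge^{p,\bullet}X$ is the Chevalley-Eilenberg complex $C^\bullet(\q,\mathcal{C}^\infty(X)\otimes V^p)$.

\subsection{Classical results from representation theory}

The space $L^2(X)$ is a Hilbert sum of irreducible unitary representations $\pi$, with finite multiplicities $m(\pi)$, see \cite{ggp}. We write $\pi^\infty$ and $\pi_K$ for the smooth and the $K$-finite vectors. By results of Harish-Chandra, $K$-types occur in $\pi$ with finite multiplicities, the $K$-Fourier series of a smooth vector converges absolutely in $\pi^\infty$, and only finitely many $\pi$ have a given infinitesimal character; see \cite{knapp}.

\begin{thm}[{\cite{casselman-osborne}, see also \cite{knapp-vogan}}]\label{thm:co}
Let $M$ be any $\g$-module. The centre of $U(\g)$ acts on $H^\bullet(\n,M)$ through the Harish-Chandra homomorphism. In particular, the Casimir element acts on the weight space of weight $\mu$ by $|\mu+\rho|^2-|\rho|^2$. If $M$ has infinitesimal character $\lambda$, then $H^\bullet(\n,M)$ is a sum of generalized weight spaces with weights in $W\lambda-\rho$. The same holds for any reductive Lie algebra in place of $\g$.
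\end{thm}

If $M$ is finite-dimensional and irreducible, with dominant infinitesimal character $\lambda$, then Kostant's theorem gives
\begin{equation}\label{eq:kostant}
\sum_j(-1)^j\ch H^j(\n,M)\;=\;\sum_{w\in W}\mathrm{sgn}(w)\,e^{w\lambda-\rho}\;.
\end{equation}

\subsection{The contribution of one representation}

For a closed $G$-invariant subspace $L\subseteq L^2(X)$, the space $L^\infty\otimes\wedge^\bullet\g^*$, where $L^\infty$ denotes the smooth vectors, is a direct summand of the double complex of $X$. We write $H_\star(L)$ for its cohomologies, $\star\in\{dR,\del,\delbar,BC,A\}$. We say that $L$ \emph{computes} $H_\star(X)$ if $H_\star(L)=H_\star(X)$. The subscript $k$ will denote the part on which $T$ acts by the character $k$.

\begin{lemma}\label{lem:sum}
One has $H_\star(X)=\bigoplus_\pi H_\star(\pi)^{m(\pi)}$, with finitely many non-zero terms. Each $H_\star(\pi)$ is the direct sum over $k$ of the cohomologies of the complexes $(\pi^\infty\otimes\wedge^\bullet\g^*)_k$.
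\end{lemma}

\begin{proof}
Fix a left-invariant Hermitian metric that is also $T$-invariant. The operators $\del$, $\delbar$ and, since $G$ is unimodular, their adjoints belong to $U(\g)\otimes\End(\wedge^\bullet\g^*)$. Hence they commute with the orthogonal projection onto $L$, which preserves smoothness. So do the Laplacians and their Green operators. Therefore $H_\star(L)$ is the space of harmonic forms with coefficients in $L$. The space of all harmonic forms is finite-dimensional and is stable under these projections and under $T$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $V=V^p$ and let $k$ be a character of $T$. The map $H^\bullet(\n,\pi_K\otimes V)_k\to H^\bullet(\n,\pi^\infty\otimes V)_k$ is an isomorphism of finite-dimensional spaces.
\end{lemma}

\begin{proof}
The algebra $\n_{\fk}:=\n\cap\fk$ is the nilradical of a Borel subalgebra of $\fk$. For $M=\pi_K$ or $M=\pi^\infty$, the Hochschild-Serre spectral sequence of the subalgebra $\n_{\fk}\subseteq\n$ is $T$-equivariant and starts from
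\begin{equation}\label{eq:hs}
H^j\bigl(\n_{\fk},\,M\otimes V\otimes\wedge^i(\n/\n_{\fk})^*\bigr)\;.
\end{equation}
Filter the finite-dimensional factor by one-dimensional modules. It then suffices to prove the statement for the spaces $H^\bullet(\n_{\fk},M)_{k}$, for all $k$.

By Theorem \ref{thm:co}, the Casimir element $\Omega_K$ of $\fk$ acts on such a space by a scalar $\kappa$ depending only on $k$. Write $M=M'\oplus M''$, where $M'$ is the sum of the isotypic components on which $\Omega_K=\kappa$. The space $M'$ is finite-dimensional and is the same for both choices of $M$. On $M''$ the eigenvalues of $\Omega_K$ stay away from $\kappa$, so $\Omega_K-\kappa$ is bijective; for $M=\pi^\infty$ this uses the absolute convergence of Fourier series. Thus $\Omega_K-\kappa$ is both bijective and zero on $H^\bullet(\n_{\fk},M'')_k$, and this space vanishes.
\end{proof}

Set $N^j(\pi,V):=H^j(\n,\pi_K\otimes V)$. If $\pi$ has infinitesimal character $\lambda$, then Theorem \ref{thm:co} and a filtration of $V$ show that the generalized weights of $N^\bullet(\pi,V)$ have the form
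\begin{equation}\label{eq:weights}
w\lambda-\rho+\beta\;,\qquad w\in W,\quad\beta\text{ a weight of }V\;.
\end{equation}
So only finitely many characters of $T$ occur, and $N^\bullet(\pi,V)$ is finite-dimensional by Lemma \ref{lem:comparison}. Call $\mu\in\h^*$ \emph{resonant} if $\mu|_{\fl}=0$.

\begin{prop}\label{prop:criterion}
Let $m(\pi)>0$. There is an $\h$-equivariant spectral sequence
$$E_2^{i,j}=H^i\bigl(\fl,N^j(\pi,V^p)\bigr)\;\Longrightarrow\;H^{p,i+j}_{\delbar}(\pi)\;.$$
One has $H^{p,\bullet}_{\delbar}(\pi)\neq0$ if and only if $N^\bullet(\pi,V^p)$ has a resonant generalized weight.
\end{prop}

\begin{proof}
Apply the Hochschild-Serre spectral sequence of the ideal $\n\subset\q$ to each $T$-weight, and use Lemmas \ref{lem:sum} and \ref{lem:comparison}. The algebra $\fl$ is Abelian, so a non-resonant generalized weight space has no $\fl$-cohomology. Conversely, let $j$ be the least degree in which a resonant weight occurs. Then $E_2^{0,j}\neq0$, no differential enters it, and all the rows below it vanish. Hence it survives.
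\end{proof}

\subsection{Existence of a model of finite length}

Let $M$ be either some $\pi_K$ or a finite-dimensional representation of $G$, and set
$$\chi(M):=\sum_j(-1)^j\ch H^j(\n,M)\in\Z[\h^*]\;,\qquad \chi_k(M):=\sum_j(-1)^j\dim H^j(\n,M)_k\;.$$
The first character is formed with generalized weights. By \eqref{eq:hs} and the proof of Lemma \ref{lem:comparison}, there are integers $\varepsilon_\delta$, indexed by the $K$-types $\delta$, almost all zero and depending only on $k$, such that
\begin{equation}\label{eq:virtual}
\chi_k(M)\;=\;\sum_\delta\varepsilon_\delta\,\dim\Hom_K(\delta,M)\qquad\text{for all such }M\;.
\end{equation}

\begin{lemma}\label{lem:heat}
Suppose that $\fa\neq0$, and let $k=2N\rho|_{\ft}$ with $N\geq1$ an integer. Then infinitely many $\pi$ satisfy $m(\pi)>0$ and $\chi_k(\pi_K)\neq0$.
\end{lemma}

\begin{proof}
Let $G_u\supseteq K$ be the compact dual of $G$, and let $\Omega$ be the Casimir element of $\g$. Each $\delta$ defines a bundle over $Y:=\Gamma\backslash G/K$, whose sections form the sum of the spaces $\Hom_K(\delta,\pi)^{m(\pi)}$, and similarly a bundle over $Y_u:=G_u/K$. Let $\kappa_\delta$ be the eigenvalue of $\Omega_K$ on $\delta$. On sections, $\Omega=-\nabla^*\nabla+\kappa_\delta$ over $Y$, while $\Omega=\nabla^*\nabla+\kappa_\delta$ over $Y_u$. For $t>0$, formula \eqref{eq:virtual} gives
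\begin{align*}
\Theta(t)&:=\sum_\delta\varepsilon_\delta\,e^{t\kappa_\delta}\tr_{Y,\delta}e^{-t\nabla^*\nabla}\;=\;\sum_\pi m(\pi)\,\chi_k(\pi_K)\,e^{t\,\Omega(\pi)}\;,\\
\Theta_u(t)&:=\sum_\delta\varepsilon_\delta\,e^{-t\kappa_\delta}\tr_{Y_u,\delta}e^{-t\nabla^*\nabla}\;=\;\sum_{M\in\widehat{G_u}}\dim M\;\chi_k(M)\,e^{-t\,\Omega(M)}\;.
\end{align*}
It suffices to show that $\Theta$ is unbounded as $t\to0$.

\smallskip
\noindent{\bfseries Step 1.} {\itshape If $\Theta_u$ is unbounded, then so is $\Theta$.}
The curvatures of the two manifolds and of the bundles are parallel, and they are opposite under the identification $\fp_0\simeq i\fp_0$. The $j$-th heat coefficient of $\nabla^*\nabla$ is therefore a universal homogeneous polynomial of degree $j$ in these curvatures, see \cite{gilkey}. So, with $d=\dim Y$, there are constants $a_j$ such that
$$\Theta(t)\sim\mathrm{vol}(Y)\sum_{j\geq0}a_j\,t^{j-d/2}\;,\qquad\Theta_u(t)\sim\mathrm{vol}(Y_u)\sum_{j\geq0}(-1)^ja_j\,t^{j-d/2}\;.$$
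Each of the two functions is unbounded exactly when $a_j\neq0$ for some $j<d/2$.

\smallskip
\noindent{\bfseries Step 2.} {\itshape The function $\Theta_u$ is unbounded.}
Let $P(\lambda):=\prod_{\alpha>0}(\alpha,\lambda)/(\alpha,\rho)$ be Weyl's dimension polynomial, which is $W$-anti-invariant. By \eqref{eq:kostant},
$$\Theta_u(t)\;=\;\sum_\lambda P(\lambda)\,e^{-t(|\lambda|^2-|\rho|^2)}\;,$$
where $\lambda-\rho$ runs over the characters of the maximal torus of $G_u$ that restrict to $k$. These $\lambda$ are the points $k'+\nu$, where $k':=(2N+1)\rho$ and $\nu$ runs over a lattice of full rank in $\fa_0^*$. The positive roots that do not vanish on $\fa$ come in pairs $\{\alpha,\theta\alpha\}$. Hence $P(k'+\nu)$ is a non-zero constant times
$$\prod_{\{\alpha,\theta\alpha\}}\bigl((\alpha,k')^2-(\alpha,\nu)^2\bigr)\;.$$
If there are $e$ pairs, the part of top degree $2e$ in $\nu$ is not identically zero and has constant sign. Comparison with a Gaussian integral gives $\Theta_u(t)\sim C\,t^{-e-\frac12\dim\fa}$ with $C\neq0$.
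\end{proof}

Let $L_0\subseteq L^2(X)$ be the sum of the irreducible subrepresentations whose infinitesimal character has the form $\frac12\sum_{\alpha>0}\pm\alpha$. It has finite length, it is stable under conjugation, and it does not depend on the complex structure.

\begin{thm}\label{thm:dichotomy}
\begin{enumerate}
\item The space $L_0$ computes the Dolbeault, Bott-Chern and Aeppli cohomologies for every $\fl$ outside a countable union of proper algebraic subsets of the Grassmannian. If $\fa=0$, it computes them for every $\fl$.
\item If $\fa\neq0$, there are infinitely many inequivalent $\pi$ with $m(\pi)>0$ for which some $\fl$ gives $H^{0,\bullet}_{\delbar}(\pi)\oplus H^{1,\bullet}_{\delbar}(\pi)\neq0$ and $H_{BC}(\pi)\neq0$. In particular, no subrepresentation of finite length computes either cohomology for all $\fl$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) As $\pi$ varies, the weights \eqref{eq:weights} form a countable set that does not depend on $\fl$. Each non-zero one is resonant only on a proper algebraic subset of the Grassmannian. If $\fa=0$, these weights are imaginary on $\h_0=\ft_0$; so one that vanishes on $\fl$ also vanishes on $\bar\fl$, and is zero. In both situations of the statement, then, only the zero weight is resonant. It occurs only if $w\lambda=\rho-\beta$ with $\beta$ a sum of distinct positive roots, that is, only for $\pi$ in $L_0$. By Proposition \ref{prop:criterion}, $H_{\delbar}(L_0^\perp)=0$. By conjugation, $H_{\del}(L_0^\perp)=0$ too, and Theorem \ref{thm:zigzag} concludes.

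(2) For a weight $\mu$ as in \eqref{eq:weights}, put $x(\mu):=\mu(t_1)\in\R$ and $y(\mu):=\RE\mu|_{\fa_0}$. Call $\mu$ \emph{good} if $x(\mu)\neq0$ and $y(\mu)\neq0$. A good weight is non-zero and imaginary on $\ft_0$, and its real part is non-zero. So $\mu\colon\h_0\to\C$ is surjective. It is therefore complex-linear for some complex structure on $\h_0$; in other words, it is resonant for some $\fl$.

Let $x_1$ be the maximum of $x$ on the positive roots. Choose $k$ as in Lemma \ref{lem:heat} with $k(t_1)>x_1$, and let $\pi$ be one of the infinitely many representations given by that lemma. We claim that $\chi(\pi_K)$ or $\chi(\pi_K)\cdot\ch V^1$ has a good weight in its support.

Suppose that $\chi(\pi_K)$ has none, and let $x_0$ be the maximum of $x$ on its support. Then $x_0\geq k(t_1)>x_1$. Since $\g$ is semisimple, some positive root has a non-zero restriction $y_0$ to $\fa_0$. Let $x_2>0$ be the maximum of $x$ on the positive roots with this restriction. Consider a term $e^{\mu+\beta}$ of the product with
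$$x(\mu+\beta)=x_0+x_2\;,\qquad y(\mu+\beta)=y_0\;.$$
We have $x(\mu)\geq x_0+x_2-x_1>0$, so $y(\mu)=0$ and $y(\beta)=y_0$. Then $x(\beta)\leq x_2$ and $x(\mu)\leq x_0$, and both are equalities. Thus the sum of these terms is the product of the part of $\chi(\pi_K)$ with $x=x_0$ and the part of $\ch V^1$ with $(x,y)=(x_2,y_0)$. It is non-zero, because $\Z[\h^*]$ is a domain, and its weights are good. This proves the claim.

The two characters in the claim are the Euler characteristics of $N^\bullet(\pi,V^0)$ and $N^\bullet(\pi,V^1)$, and they do not depend on $\fl$. Choose $\fl$ for which the good weight is resonant. By Proposition \ref{prop:criterion}, $H^{p,\bullet}_{\delbar}(\pi)\neq0$ for $p=0$ or $p=1$. The double complex of $\pi$ then contains a zigzag, so $H_{BC}(\pi)\neq0$.
\end{proof}

\section{Compact quotients of $\SL(2,\C)$ and their regular complex structures}

From now on, $G=\SL(2,\C)$, regarded as a real group, and $K=\mathrm{SU}(2)$. The manifold $Y=\Gamma\backslash G/K$ is endowed with its metric of curvature $-1$, and $b:=b_1(Y)$.

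\subsection{The family $X_\tau$}\label{subsec:family}

The map $\xi\mapsto(\xi,-\xi^*)$ identifies $\g$ with $\mathfrak{sl}(2,\C)\oplus\mathfrak{sl}(2,\C)$, and $\theta$ exchanges the two factors. Take standard bases $e_j,f_j,h_j$ of the factors, $j=1,2$, with
$$[h_j,e_j]=e_j\;,\qquad[h_j,f_j]=-f_j\;,\qquad[e_j,f_j]=2h_j\;.$$
The conjugation is given by $\bar e_1=-f_2$, $\bar e_2=-f_1$, $\bar h_1=-h_2$. Put
$$K_0:=h_1+h_2\;,\quad K_+:=e_1+e_2\;,\quad P_0:=h_1-h_2\;,\quad P_+:=e_1-e_2\;.$$
Then $\ft=\C K_0$, $\fa=\C P_0$ and $\n=\C\langle e_1,e_2\rangle=\C\langle K_+,P_+\rangle$. We write weights as $\mu=(\mu(h_1),\mu(h_2))=(\mu_1,\mu_2)$, so that $\rho=(\frac12,\frac12)$.

For $|\tau|<1$, let $X_\tau$ be $\Gamma\backslash G$ with the complex structure
$$\q_\tau\;:=\;\C\langle e_1,\,e_2,\,Z\rangle\;,\qquad Z\;:=\;h_1-\tau h_2\;=\;\tfrac{1-\tau}{2}K_0+\tfrac{1+\tau}{2}P_0\;.$$
Up to the automorphism $\theta$, which replaces $\tau$ by $1/\tau$, these are all the choices of $\fl$. A weight $\mu$ is resonant if and only if $\mu_1=\tau\mu_2$.

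\subsection{The unitary dual}

We recall the classification of Gelfand and Naimark, see \cite{knapp}. Each non-trivial irreducible unitary representation is one of the following $\pi_{\ell,\nu}$:
\begin{itemize}
\item the \emph{principal series}, with $\ell\in\frac12\Z_{\geq0}$ and $\nu=ir\in i\R$, where $r\geq0$ if $\ell=0$;
\item the \emph{complementary series}, with $\ell=0$ and $\nu=s\in(0,1)$.
\end{itemize}
The $K$-types of $\pi_{\ell,\nu}$ have spins $\ell,\ell+1,\ldots$, each with multiplicity one, and its infinitesimal character is
$$\lambda\;=\;\left(\frac{\ell+\nu}{2},\,\frac{\ell-\nu}{2}\right).$$
These data determine the representation. The multiplicity $m(\pi_{0,\nu})$ is that of the eigenvalue $1-\nu^2$ of $\Delta_Y$ on functions. For $r\neq0$ and a suitable orientation, $m(\pi_{1,ir})$ is the multiplicity of the eigenvalue $r$ of $*\de$ on coexact $1$-forms, see \cite{lin-lipnowski}.

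Write $\pi_0:=\pi_{1,0}$. By Matsushima's formula \cite{borel-wallach}, $m(\pi_0)=b$. Moreover, $\Hom_K(\wedge^q\fp,\pi_0)$ is one-dimensional for $q=1,2$, and its elements are closed forms.

For $z$ with $\RE z>0$, the equation $\tau=(z-\frac12)/(\bar z+\frac12)$ is equivalent to
\begin{equation}\label{eq:param}
2z\;=\;\frac{1+2\tau+|\tau|^2}{1-|\tau|^2}\;.
\end{equation}
This is a bijection between the right half-plane and the unit disc, under which $z=\frac12$ corresponds to $\tau=0$. For $0<|\tau|<1$ we define two integers.
\begin{itemize}
\item Write $2z=\ell+ir$ in \eqref{eq:param}. Then $m=m(\tau):=m(\pi_{\ell,ir})$ if $\ell\in\frac12\Z$, and $m(\tau):=0$ otherwise.
\item $c=c(\tau):=\dim\ker\bigl(\Delta_Y-4\tau/(1+\tau)^2\bigr)$.
\end{itemize}
The function $4\tau/(1+\tau)^2$ maps the disc bijectively onto $\C\setminus[1,\infty)$. Hence $c(\tau)=0$ unless $\tau=(1-s)/(1+s)$ with $0<s<1$, in which case $c(\tau)=m(\pi_{0,s})$.

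\section{The cohomologies of the manifolds $X_\tau$}

Throughout this section, $0<|\tau|<1$.

\subsection{The de Rham cohomology and the invariant forms}\label{subsec:invariant}

The principal $\mathrm{SU}(2)$-bundle $\Gamma\backslash G\to Y$ is trivial, since $\dim Y=3$. So the Betti numbers of $X_\tau$ are $1,b,b,2,b,b,1$.

Consider the trivial representation, that is, the complex $\wedge^\bullet\g^*$. Its weights lie in $\{-1,0,1\}^2$, and only the zero weight is resonant. So the part of non-zero weight has no $\delbar$-cohomology and, being stable under conjugation, it is a sum of squares.

The part of weight zero is generated by the $(1,0)$-form $\varphi:=\tau h_1^*+h_2^*$, by $\bar\varphi=-h_1^*-\bar\tau h_2^*$, and by the $(1,1)$-forms $\omega_j:=\de h_j^*=-2e_j^*\wedge f_j^*$. We have
$$\eta_1:=\de\varphi=\tau\omega_1+\omega_2\;,\qquad\eta_2:=\de\bar\varphi=-\omega_1-\bar\tau\omega_2\;,\qquad\eta_1\eta_2=-(1+|\tau|^2)\,\omega_1\omega_2\neq0\;.$$
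The forms $\eta_1,\eta_2$ are a basis of $\C\langle\omega_1,\omega_2\rangle$. Choose non-zero $\eta_j'$ in this space with $\eta_j\eta'_j=0$. The $16$-dimensional complex is then the direct sum of:
\begin{itemize}
\item the square generated by $\varphi\bar\varphi$;
\item the dots $1$, $\varphi\eta'_1$, $\bar\varphi\eta'_2$, $\varphi\bar\varphi\omega_1\omega_2$, of bidegrees $(0,0)$, $(2,1)$, $(1,2)$, $(3,3)$;
\item the $\del$-arrows $(0,1)\to(1,1)$ and $(2,2)\to(3,2)$, starting at $\bar\varphi$ and $\varphi\bar\varphi\eta'_1$, together with their conjugates.
\end{itemize}
So the invariant forms contribute one Dolbeault class in each of the bidegrees
\begin{equation}\label{eq:trivial}
(0,0),\ (0,1),\ (1,1),\ (1,2),\ (2,1),\ (2,2),\ (3,2),\ (3,3)\;.
\end{equation}

\subsection{The Dolbeault cohomology}

\begin{lemma}\label{lem:n}
Let $\pi=\pi_{\ell,\nu}$. Then $H^j(\n,\pi_K)=0$ for $j\neq1$, and $H^1(\n,\pi_K)$ is two-dimensional, with generalized weights $\lambda-\rho$ and $-\lambda-\rho$.
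\end{lemma}

\begin{proof}
If $H^0\neq0$, then $\pi_K$ contains a highest weight vector $v$ for $\g$. Since $v$ is $K$-finite, $(f_1+f_2)^Nv=0$ for large $N$. Separating the weights gives $f_1^Nv=f_2^Nv=0$. So $\pi_K$ is finite-dimensional, which is false.

If $H^2\neq0$, there is a non-zero functional on $\pi_K$ that is killed by $\n$ and has a fixed $T$-weight. Being killed by $K_+$, it is supported on a single $K$-type. So it belongs to the contragredient module, and the previous argument gives a contradiction.

On the $K$-type of spin $j$, the cohomology of $\C K_+$ has $K_0$-weight $j$ in degree $0$ and $-j-1$ in degree $1$. By \eqref{eq:hs}, the restriction of $\chi(\pi_K)$ to $T$ is
$$(1-e^{-1})\sum_{j\in\ell+\Z_{\geq0}}\bigl(e^{j}-e^{-j-1}\bigr)\;=\;-e^{\ell-1}-e^{-\ell-1}\;.$$
Hence $H^1$ is two-dimensional, with $K_0$-weights $\pm\ell-1$.

By Theorem \ref{thm:co}, its weights are among $(\pm\lambda_1,\pm\lambda_2)-\rho$. Those with opposite signs have $K_0$-weight $\pm\nu-1$, so they are excluded unless $\ell=\nu=0$, when all four coincide. If $\ell>0$, both remaining weights occur, because their $K_0$-weights differ. If $\ell=0$, then $\pi\circ\theta\simeq\pi$ and $\theta$ exchanges the two weights, so again both occur.
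\end{proof}

\begin{prop}\label{prop:list}
The non-trivial representations with $H_{\delbar}(\pi)\neq0$ are among the following, and their contributions are as stated.
\begin{enumerate}
\item The representation $\pi_0$ gives one class in each bidegree $(p,1)$ and $(p,2)$, for $0\leq p\leq3$. These classes have weight zero.
\item The representation $\pi_{0,s}$ with $\tau=(1-s)/(1+s)$ gives one class in each of the same bidegrees. They have a non-zero weight for $p=0,1$, and the opposite weight for $p=2,3$.
\item The representation $\pi_{\ell,ir}$ with $\ell+ir$ given by \eqref{eq:param} gives two classes, of opposite non-zero weights, in each of the bidegrees $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\sigma:=(-\frac12,\frac12)$, and filter $V^p$ by one-dimensional modules. By Lemma \ref{lem:n}, $N^\bullet(\pi,V^p)$ is concentrated in degree $1$. Its weights are $\pm\lambda+\delta$, where $\delta$ runs over
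$$\{-\rho\}\;,\qquad\{-\rho,\sigma,-\sigma\}\;,\qquad\{\sigma,-\sigma,\rho\}\;,\qquad\{\rho\}$$
for $p=0,1,2,3$ respectively.

For the principal series, $\lambda=(z,\bar z)$ with $2z=\ell+ir$. The weights $\pm\lambda\pm\rho$ have the form $(w,\bar w)$, so they are resonant only when they vanish. This happens exactly for $\pi=\pi_0$, once for each $p$. The weights $\pm(\lambda-\sigma)=\pm(z+\frac12,\bar z-\frac12)$ are never resonant, because $|z+\frac12|\geq|\bar z-\frac12|$ and $z+\frac12\neq0$. The weights $\pm(\lambda+\sigma)$ occur for $p=1,2$, and they are resonant exactly when $\tau=(z-\frac12)/(\bar z+\frac12)$.

For the complementary series, $\lambda=(\frac s2,-\frac s2)$. The weights $\pm\lambda\pm\sigma$ have the form $(u,-u)$ with $u\neq0$, so they are not resonant. Neither are $\pm(\lambda+\rho)=\pm(\frac{1+s}{2},\frac{1-s}{2})$. The weight $\lambda-\rho=-(\frac{1-s}{2},\frac{1+s}{2})$ occurs for $p=0,1$, and its opposite for $p=2,3$. They are resonant exactly when $\tau=(1-s)/(1+s)$.

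In every case, a resonant weight has multiplicity one in $N^1(\pi,V^p)$, so $Z$ acts by zero on its weight space. By Proposition \ref{prop:criterion}, it gives one class of bidegree $(p,1)$ and one of bidegree $(p,2)$.
\end{proof}

Adding these contributions to \eqref{eq:trivial}, we obtain the Hodge numbers.

\begin{thm}\label{thm:dolbeault}
The non-zero Hodge numbers of $X_\tau$ are among $h^{0,0}_{\delbar}=h^{3,3}_{\delbar}=1$ and
\begin{gather*}
h^{0,1}_{\delbar}=h^{3,2}_{\delbar}=1+b+c\;,\qquad h^{0,2}_{\delbar}=h^{3,1}_{\delbar}=b+c\;,\\
h^{1,1}_{\delbar}=h^{1,2}_{\delbar}=h^{2,1}_{\delbar}=h^{2,2}_{\delbar}=1+b+c+2m\;.
\end{gather*}
\end{thm}

\subsection{The Bott-Chern and Aeppli cohomologies}

By Theorem \ref{thm:zigzag}, we need the Fr\"olicher differentials and the Hodge filtration. Both respect the decomposition by representations and by generalized weights.

\begin{lemma}\label{lem:nonzero}
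The part of $E_1$ of non-zero weight is acyclic for $\de_1$.
\end{lemma}

\begin{proof}
The vector $\bar Z\in\h$ has type $(1,0)$, and its Lie derivative $\mathcal{L}_{\bar Z}$ preserves bidegrees. So Cartan's formula splits into
$$\delbar\,\iota_{\bar Z}+\iota_{\bar Z}\,\delbar=0\;,\qquad\del\,\iota_{\bar Z}+\iota_{\bar Z}\,\del=\mathcal{L}_{\bar Z}\;.$$
Thus $\iota_{\bar Z}$ acts on $E_1$, and it is a homotopy between $\mathcal{L}_{\bar Z}$ and zero for $\de_1$. A non-zero resonant weight does not vanish on $\bar Z$, so $\mathcal{L}_{\bar Z}$ is invertible on its generalized weight space.
\end{proof}

\begin{lemma}\label{lem:pi0}
Suppose that $b>0$. In the contribution of $\pi_0$, the classes of bidegrees $(0,1)$, $(0,2)$, $(3,1)$, $(3,2)$ survive to $E_\infty$, and $\de_1\colon E_1^{1,q}\to E_1^{2,q}$ is an isomorphism for $q=1,2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nonzero}, only the trivial representation and $\pi_0$ contribute to the de Rham cohomology. By \S\ref{subsec:invariant}, $H^k_{dR}(\pi_0)$ is then one-dimensional for $k=1,2,4,5$, and zero otherwise. The only class of $E_1$ of total degree $1$ has bidegree $(0,1)$, so it survives.

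Let $\psi$ be a generator of $\Hom_K(\wedge^2\fp,\pi_0)$, regarded as a closed $2$-form that vanishes on $\fk$. Its $(0,2)$-part is $\psi|_{\q}$, and we show that this is not exact. We have $\psi|_{\n}=0$. The cocycle $\xi:=(\iota_Z\psi)|_{\n}$ satisfies
$$\xi(K_+)=0\;,\qquad\xi(P_+)=\tfrac{1+\tau}{2}\,\psi(P_0,P_+)\neq0\;,$$
because $\wedge^2\fp$ is irreducible under $K$.

The cocycle $\xi$ has $T$-weight zero. If $\xi=\de v$, we may take $v$ of $T$-weight zero. Then $K_+v=0$, so $v$ is $K$-invariant, and hence $v=0$. Therefore $[\xi]\neq0$ in $H^1(\n,\pi_0^\infty)_0$. By Lemmas \ref{lem:comparison} and \ref{lem:n}, this space is one-dimensional and $Z$ acts on it by zero.

Suppose that $\psi|_{\q}=\de\zeta$, where we may take $\zeta$ of $T$-weight zero. Then $\zeta|_{\n}$ is closed, and Cartan's formula gives $[\xi]=Z\cdot[\zeta|_{\n}]=0$, a contradiction. So the class of bidegree $(0,2)$ survives.

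By Serre duality on $E_\infty$, the classes of bidegrees $(3,2)$ and $(3,1)$ survive too. They exhaust the de Rham cohomology, so the four remaining classes cancel one another. For degree reasons, this can only happen through $\de_1$.
\end{proof}

In particular, the Fr\"olicher spectral sequence of $X_\tau$ degenerates at $E_2$, and not at $E_1$.

\begin{thm}\label{thm:bc}
One has $h^{0,0}_{BC}=h^{3,3}_{BC}=1$, $h^{p,0}_{BC}=0$ for $p>0$, and
\begin{gather*}
h^{1,1}_{BC}=2+b+2c\;,\qquad h^{2,1}_{BC}=1+2b+c+2m\;,\qquad h^{2,2}_{BC}=3b+4m\;,\\
h^{3,1}_{BC}=b+c\;,\qquad h^{3,2}_{BC}=1+b+c\;.
\end{gather*}
The remaining Bott-Chern numbers and the Aeppli numbers follow from $h^{p,q}_{BC}=h^{q,p}_{BC}=h_A^{3-p,3-q}$.
\end{thm}

\begin{proof}
We count sinks. By \S\ref{subsec:invariant}, Proposition \ref{prop:list} and Lemmas \ref{lem:nonzero} and \ref{lem:pi0}, the ranks of $\de_1$, listed according to the bidegree of the target, are
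$$\begin{array}{c|cccccc}
\text{target}&(1,1)&(1,2)&(2,1)&(2,2)&(3,1)&(3,2)\\\hline
\rk\de_1&1+c&c&b+2m&b+2m&c&1+c
\end{array}\;.$$
The conjugate spectral sequence gives the transposed list. So the even zigzags contribute $2+2c$, $b+c+2m$, $2b+4m$, $c$ and $1+c$ to $h^{1,1}_{BC}$, $h^{2,1}_{BC}$, $h^{2,2}_{BC}$, $h^{3,1}_{BC}$ and $h^{3,2}_{BC}$ respectively.

The odd zigzags coming from invariant forms are the four dots of \S\ref{subsec:invariant}. By Lemma \ref{lem:pi0}, $F^1=0$ on $H^1_{dR}$ and $H^2_{dR}$, while $F^3$ is the whole space on $H^4_{dR}$ and $H^5_{dR}$. The same holds for $\bar F$, by conjugation. By Theorem \ref{thm:zigzag}(2), each of the degrees $k=1,2,4,5$ gives $b$ zigzags, whose sinks are respectively
$$(1,1)\;;\qquad(2,1),(1,2)\;;\qquad(3,1),(2,2),(1,3)\;;\qquad(3,2),(2,3)\;.$$
The sum of all these contributions is the one stated.
\end{proof}

\subsection{Recovering the spectrum}

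\begin{thm}\label{thm:torelli}
Let $\Gamma$ and $\Gamma'$ be torsion-free cocompact lattices in $G=\SL(2,\C)$, with associated families $X_\tau$ and $X'_\tau$. The following are equivalent:
\begin{enumerate}
\item $h^{2,2}_{BC}(X_\tau)=h^{2,2}_{BC}(X'_\tau)$ for all $0<|\tau|<1$;
\item $X_\tau$ and $X'_\tau$ have the same Hodge, Bott-Chern and Aeppli numbers for all $0<|\tau|<1$;
\item the representations $L^2(\Gamma\backslash G)$ and $L^2(\Gamma'\backslash G)$ are equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{thm:dolbeault} and \ref{thm:bc} show that (3) implies (2), and (2) clearly implies (1).

Assume (1). The function $m(\tau)$ vanishes outside a countable set, so $3b+4m(\tau)$ determines both $b=m(\pi_0)$ and $m(\tau)$. Since \eqref{eq:param} is a bijection, the two lattices have the same multiplicities for all $\pi_{\ell,\nu}$ with $\ell>0$. The trivial representation occurs once for both. Let $n_\nu$ be the difference of the two multiplicities of $\pi_{0,\nu}$. We must show that all $n_\nu$ vanish.

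Identify the diagonal subgroup with $\C^*$ by $a\mapsto\mathrm{diag}(a,a^{-1})$. By Weyl's law, the series
$$D\;:=\;\sum_\nu n_\nu\left(|a|^{2\nu}+|a|^{-2\nu}\right)$$
defines a distribution on $\C^*$, which is invariant under rotations and under $a\mapsto a^{-1}$. Let $S\subset\C^*$ consist of $\pm1$ and the eigenvalues of the elements of $\Gamma\cup\Gamma'$. It is closed and discrete, because the lattices are cocompact.

On the regular set of $G$, the character of $\pi_{0,\nu}$ is $(|a|^{2\nu}+|a|^{-2\nu})/|a-a^{-1}|^2$, see \cite{knapp}. By the Selberg trace formula \cite{ggp}, the character of $L^2(\Gamma\backslash G)$ is supported on the conjugacy classes of the elements of $\Gamma$, and likewise for $\Gamma'$. Take the difference of the two characters and apply Weyl's integration formula. We find that $D$ vanishes on $\C^*\setminus S$. So the support of $D$ is countable and rotation-invariant, hence empty.

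With $u=\log|a|^2$, we get $\sum_\nu n_\nu\cosh(\nu u)=0$ as a distribution on $\R$. The terms with imaginary $\nu$ add up to a tempered distribution, and only finitely many $\nu$ lie in $(0,1)$. So the coefficients of the latter vanish. Taking the Fourier transform, the others vanish too.
\end{proof}

\begin{cor}
\begin{enumerate}
\item The first positive eigenvalue of $\Delta_Y$ is at least $1$ if and only if $h^{0,1}_{\delbar}(X_\tau)$ is constant on the punctured disc.
\item The set where $h^{2,2}_{BC}(X_\tau)$ exceeds its generic value $3b$ is infinite and discrete. In particular, $h^{2,2}_{BC}$ is not a semi-algebraic function of the complex structure.
\item Invariant forms compute the Dolbeault cohomology of $X_\tau$ if and only if they compute its Bott-Chern cohomology, if and only if $b=c(\tau)=m(\tau)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (3) follow from Theorems \ref{thm:dolbeault} and \ref{thm:bc} and from \S\ref{subsec:invariant}. The set in (2) is discrete, because finitely many $\pi_{\ell,ir}$ with bounded parameters occur in $L^2(\Gamma\backslash G)$. It is infinite, because $*\de$ has infinitely many eigenvalues on coexact $1$-forms.
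\end{proof}

\begin{rem}
By \eqref{eq:param}, $\ell=|1+\tau|^2/(1-|\tau|^2)$. So the jumps of $h^{2,2}_{BC}$ lie on a sequence of horocycles based at $\tau=-1$, one for each $\ell\in\frac12\Z_{>0}$. Those on the horocycle $\ell=1$ are the non-zero eigenvalues of $*\de$, counted with their signs. If $Y$ is a rational homology sphere, invariant forms compute the cohomologies on an open dense subset of the punctured disc, in analogy with the openness theorem of \cite{angella}. The complement of this subset is infinite, whereas for nilmanifolds it is empty by \cite{hst}.
\end{rem}

\appendix
\section{Dimensions of the cohomologies of $X_\tau$}\label{app}

Here $0<|\tau|<1$, $b=b_1(Y)$, $c=c(\tau)$ and $m=m(\tau)$. The Betti numbers are $1,b,b,2,b,b,1$.

$$\begin{array}{c|cccc}
h^{p,q}_{\delbar}&q=0&q=1&q=2&q=3\\\hline
p=0&1&1+b+c&b+c&0\\
p=1&0&1+b+c+2m&1+b+c+2m&0\\
p=2&0&1+b+c+2m&1+b+c+2m&0\\
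p=3&0&b+c&1+b+c&1
\end{array}$$

$$\begin{array}{c|cccc}
h^{p,q}_{BC}&q=0&q=1&q=2&q=3\\\hline
p=0&1&0&0&0\\
p=1&0&2+b+2c&1+2b+c+2m&b+c\\
p=2&0&1+2b+c+2m&3b+4m&1+b+c\\
p=3&0&b+c&1+b+c&1
\end{array}$$

$$\begin{array}{c|cccc}
h^{p,q}_{A}&q=0&q=1&q=2&q=3\\\hline
p=0&1&1+b+c&b+c&0\\
p=1&1+b+c&3b+4m&1+2b+c+2m&0\\
p=2&b+c&1+2b+c+2m&2+b+2c&0\\
p=3&0&0&0&1
\end{array}$$

\end{document}
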